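\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setenumerate{label=\rm{(\roman*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lor}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\emph{\color{blue}#1}}

\title{An elementary obstruction to $(i,j)$-scribability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Padrol proved that, for $d\ge4$, some $d$-polytopes have no realization
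whose $i$-faces avoid a sphere and whose $j$-faces cut it, provided that
$j-i\le d-2$ for even $d$ and $j-i\le d-3$ for odd $d$. We give a short proof that
needs neither the Sphere Separator Theorem nor the rigidity of cyclic polytopes.
It consists of an area comparison between two spherical caps and an extremal choice
of a linear function, and it lowers the size of the examples from superexponential
to exponential in $d$. As a supplement, we combine the area comparison with a
construction of Dobbins and Lee to obtain examples for every $(i,j)\ne(0,d-1)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The study of polytopes in special position to a sphere begins with a question of
Steiner~\cite{Steiner}: can the vertices of every $3$-polytope be placed on a
sphere, without changing the combinatorial type? Steinitz~\cite{Steinitz} found
the first counterexamples. Schulte~\cite{Schulte} later showed that, in each
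dimension $d\ge4$ and for each $0\le k\le d-1$, there is a polytope whose
$k$-faces cannot all be made tangent to a sphere.

Chen and Padrol~\cite{CP} discovered that such obstructions persist when tangency
is replaced by two one-sided conditions. They call a polytope
\defn{$(i,j)$-scribable} if in some realization the $i$-faces avoid the sphere and
the $j$-faces cut it. We use these words only in their strong sense, recalled in
Definition~\ref{def:scribed}.

\subsection{$(i,j)$-scribability}

Our purpose is to give a simpler proof of their main result on this notion.

\begin{theorem}[{\cite[Theorem~5]{CP}}]\label{thm:main}
Let $d\ge4$ and $0\le i\le j\le d-1$. Suppose that $d$ is even and $j-i\le d-2$,
or that $d$ is odd and $j-i\le d-3$. Then some $d$-polytope is not
$(i,j)$-scribable.
\end{theorem}

As in~\cite{CP}, all the examples are derived from cyclic polytopes $\cC_d(n)$ of
even dimension, by taking polars and pyramids.

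\begin{theorem}\label{thm:cyclic}
If $d\ge4$ is even and $n>(3d/2-2)\,3^{d-1}$, then $\cC_d(n)$ is not
$(1,d-1)$-scribable.
\end{theorem}

In dimension $4$, for instance, $109$ vertices are enough. The corresponding
threshold in \cite[Proposition~6.6]{CP} grows superexponentially with $d$.

Our proof has two steps. If all edges avoid the sphere, then the caps visible from
the vertices meet pairwise. A comparison with the smallest cap puts a fixed
fraction of the vertices beyond one tangent hyperplane (Lemma~\ref{lem:cap}). On
the other hand, the vertices of $\cC_d(n)$ on one side of a hyperplane form at most
$d/2$ arcs of the vertex cycle (a consequence of Lemma~\ref{lem:rainbow}). If there
are many of them, they include the vertices of a facet, and this facet misses the
sphere. The only facts that we quote for Theorems~\ref{thm:main}
and~\ref{thm:cyclic} are the basic properties of polarity and Gale's description of
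the faces of $\cC_d(n)$.

The first step has a further consequence. Chen and Padrol conjectured that
polytopes that are not $(1,d-1)$-scribable also exist in odd dimensions
\cite[Conjecture~8.2]{CP}. We confirm this for $d\ge5$. (Dimension $3$ has to be
excluded, since $3$-polytopes have edge-tangent realizations.)

\begin{theorem}\label{thm:all}
Let $d\ge4$ and $0\le i\le j\le d-1$ with $(i,j)\ne(0,d-1)$. Then some
$d$-polytope is not $(i,j)$-scribable.
\end{theorem}

This supplement relies on the density Hales--Jewett theorem, and plays no part in
the proof of Theorem~\ref{thm:main}.

\subsection{Earlier work}

The original proof of Theorem~\ref{thm:main} is also surveyed in~\cite{PZ}. From it
we keep the Lorentzian setting, the choice of examples, the passage from vertices
to caps, and the idea of finding a facet in a half-space by counting arcs. That
proof rests on two substantial theorems, and we remove both.

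The first is the Sphere Separator Theorem of Miller, Teng, Thurston and
Vavasis~\cite{MTTV}, which is proved using centerpoints, M\"obius transformations
and random great spheres. In its place we use a volume comparison with the smallest
member of a family of balls. This device is standard and already appears
in~\cite{MTTV}. It is related to Gallai's problem of piercing pairwise intersecting
balls, for which see~\cite{ABPR}.

The second is Sturmfels's theorem~\cite{Sturmfels} that every realization of an
even-dimensional cyclic polytope has its vertices on a curve of order $d$. We
replace it by Lemma~\ref{lem:rainbow}, which uses only neighborliness. When the
half-space contains exactly $m+1$ vertices, that lemma specializes to the $k$-set
lemma for neighborly polytopes in \cite[Section~6.4]{CP}.

For the classical case $i=j=d-1$, Doolittle, Labb\'e, Lange, Sinn, Spreer and
Ziegler~\cite{DLLSSZ} obtained a much better bound: $\cC_d(n)$ is not
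circumscribable when $n\ge d+4\ge8$. Their argument uses Miquel's theorem, and so
depends on exact tangency. Finally, the polytopes behind Theorem~\ref{thm:all} are a
variant of those constructed by Dobbins and Lee~\cite{DL} for a problem on
transversals.

\medskip

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:definition}
contains the definition of scribability with its formal properties.
Theorems~\ref{thm:main} and~\ref{thm:cyclic} are proved in
Section~\ref{sec:cyclic}, and Theorem~\ref{thm:all} in Section~\ref{sec:HJ}. We
close with some questions in Section~\ref{sec:open}.

\section{Polytopes in Lorentzian space}\label{sec:prelim}

Write vectors of $\RR^{d+1}$ as $x=(x_0,x')$ with $x'\in\RR^d$. The
\defn{Lorentzian space} $\Lor^{1,d}$ carries the product
$\lp xy=-x_0y_0+x'\cdot y'$, and its \defn{light cone} is
$\cL=\{x\mid x_0\ge\|x'\|\}$. By the Cauchy--Schwarz inequality, non-zero vectors
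$x,y\in\cL$ satisfy
\begin{equation}\label{eq:CS}
\lp xy\le0,\qquad\text{with equality only if $x$ and $y$ are parallel.}
\end{equation}

By a \defn{$d$-polytope} we mean a pointed, full-dimensional polyhedral cone
$\cP\subset\Lor^{1,d}$; these are the spherical polytopes of~\cite{CP}. A $k$-face
has linear dimension $k+1$, and we identify each vertex with a fixed vector
generating it. A \defn{realization} of $\cP$ is a polytope with an isomorphic face
lattice. Euclidean polytopes are included by placing them in the hyperplane
$x_0=1$, where $\cL$ becomes the unit ball, bounded by the unit sphere $\cS$. Our
non-existence results therefore hold for Euclidean realizations too.

The \defn{polar} of a cone $K$ is
$K^*=\{p\mid\lp px\le0\text{ for all }x\in K\}$. We have $\cL^*=\cL$ and
$\cP^{**}=\cP$. The map $F\mapsto F^\diamond=\cP^*\cap F^\perp$ reverses
inclusions, and takes the $k$-faces of $\cP$ bijectively to the $(d-1-k)$-faces of
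$\cP^*$.

\section{Definitions and properties}\label{sec:definition}

\subsection{Strong $(i,j)$-scribability}

Throughout, $0\le i\le j\le d-1$.

\begin{definition}[\cite{CP}]\label{def:scribed}
A proper face $F$ of $\cP$ \defn{cuts} $\cS$ if its relative interior intersects
$\cL$. It \defn{avoids} $\cS$ if some closed linear half-space contains
$\cP\cup\cL$ and its boundary intersects $\cP$ exactly in $F$. The polytope is
\defn{$(i,j)$-scribed} if its $i$-faces avoid $\cS$ and its $j$-faces cut $\cS$. It
is \defn{$(i,j)$-scribable} if it has an $(i,j)$-scribed realization.
\end{definition}

It is convenient to rule out a weaker condition, which makes no mention of relative
interiors. Say that a face \defn{meets the ball} if it contains a non-zero vector
of $\cL$.

\begin{definition}\label{def:loose}
A $d$-polytope $\cP$ is \defn{loosely $(i,j)$-scribed} if all $j$-faces of $\cP$
and all $(d-1-i)$-faces of $\cP^*$ meet the ball.
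\end{definition}

An $(i,j)$-scribed polytope is loosely $(i,j)$-scribed. Indeed, if the half-space
$\{x\mid\lp px\le0\}$ shows that $F$ avoids $\cS$, then $p$ is a non-zero vector of
$F^\diamond\cap\cL^*=F^\diamond\cap\cL$.

\subsection{Properties of loosely scribed polytopes}

The next lemma is the counterpart of \cite[Lemma~3.12]{CP}. Its last item is needed
only in odd dimensions.

\begin{lemma}\label{lem:property}
Let $\cP$ be a loosely $(i,j)$-scribed $d$-polytope.
\begin{enumerate}
\item\label{it:mono} $\cP$ is loosely $(i',j')$-scribed whenever $0\le i'\le i$ and
$j\le j'\le d-1$.
\item\label{it:polar} $\cP^*$ is loosely $(d-1-j,d-1-i)$-scribed.
\item\label{it:facet} If $j\le d-2$, then every facet of $\cP$ has a loosely
$(i,j)$-scribed realization in $\Lor^{1,d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A face meets the ball as soon as one of its own faces does, which
gives~\ref{it:mono}. Item~\ref{it:polar} restates the definition.

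For~\ref{it:facet}, let $F$ be a facet with linear span $W$. The facets of $F$ all
meet the ball, and they have no ray in common. So $W\cap\cL$ contains two
non-parallel vectors, whose sum $e$ satisfies $\lp ee<0$ by~\eqref{eq:CS}. Thus $W$
is a copy of $\Lor^{1,d-1}$, with light cone $W\cap\cL$, and the $j$-faces of $F$
meet its ball. Given an $i$-face $G$ of $F$, take a non-zero
$p\in G^\diamond\cap\cL$, and let $q$ be its orthogonal projection to $W$. The
function $\lp q\cdot$ agrees with $\lp p\cdot$ on $W$. Hence it is non-positive on
$F$ and on $W\cap\cL$, zero on $G$, and negative at $e$. This says that $q$ is a
non-zero vector of the light cone of $W$, lying in the face of the polar of $F$
that corresponds to $G$.
\end{proof}

\section{Cyclic polytopes}\label{sec:cyclic}

A polytope is \defn{$m$-neighborly} if every set of at most $m$ vertices is the
vertex set of a proper face. We need the following classical description of cyclic
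polytopes; see \cite[Chapter~0]{Ziegler}.

\begin{proposition}[Gale]\label{prop:gale}
For $n>2m$, the polytope $\cC_{2m}(n)$ is $m$-neighborly. Its vertices can be
labeled by $\mathbb Z/n\mathbb Z$ so that the vertex sets of the facets are exactly
the unions of $m$ disjoint pairs of the form $\{k,k+1\}$.
\end{proposition}

We say that a linear function $f$ \defn{cuts off} a set $S$ of vertices if $f>0$ on
$S$ and $f<0$ on all other vertices. A face is \defn{contained in $S$} if all its
vertices are.

\subsection{Caps and half-spaces}

The first lemma is the only place where the roundness of $\cS$ is used
quantitatively.

\begin{lemma}[Cap Lemma]\label{lem:cap}
Let $d\ge3$, and let $\cP$ be a $2$-neighborly, loosely $(1,d-1)$-scribed
$d$-polytope with $n$ vertices. Then some linear function cuts off a set $S$ of at
least $n/3^{d-1}$ vertices such that no face contained in $S$ meets the ball. In
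particular, $S$ contains no facet.
\end{lemma}

\begin{proof}
Any two vertices $v,w$ span an edge, so they are orthogonal to some vector
$p_{vw}=(1,x)$ with $\|x\|\le1$. No vertex $v$ lies in $\pm\cL$: otherwise every
$p_{vw}$ would be parallel to $v$ by~\eqref{eq:CS}, and $\cP$ would lie in the
hyperplane $v^\perp$. Therefore $\|v'\|>|v_0|$, and
\[
C_v=\{u\in\cS\mid u\cdot v'>v_0\}
\]
is an open cap of the unit sphere $\cS\subset\RR^d$, with angular radius in
$(0,\pi)$. The closures of any two caps $C_v,C_w$ intersect. Indeed,
$x\cdot v'=v_0$ and $x\cdot w'=w_0$, and since $d\ge3$ we can move $x$ orthogonally
to $v'$ and $w'$ until it reaches $\cS$.

Let $c$ and $r$ be the center and radius of a smallest cap, and let $D$ be the set
of points of $\cS$ within angular distance $3r$ of $c$. If $C_v$ has radius $R$,
then its center is within $R+r$ of $c$. Move this center towards $c$ by $R-r$,
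stopping at $c$ if it gets there. The open cap of radius $r$ around the resulting
point lies in $C_v\cap D$. In a suitable normalization, a cap of radius $r$ has area
$\int_0^r\sin^{d-2}t\,dt$, while $D$ has area at most
\[
\int_0^{3r}|\sin t|^{d-2}\,dt=3\int_0^r|\sin3t|^{d-2}\,dt
\le3^{d-1}\int_0^r\sin^{d-2}t\,dt .
\]
So each $C_v$ covers at least the fraction $3^{1-d}$ of $D$. By averaging, some
point $u\in D$ belongs to at least $n/3^{d-1}$ caps and to the boundary of none.

The function $f=\lp{(1,u)}{\cdot}$ cuts off $S=\{v\mid u\in C_v\}$. It is
non-positive on $\cL$ by~\eqref{eq:CS}, and positive on the non-zero vectors of any
face contained in $S$. Such a face cannot meet the ball.
\end{proof}

The second lemma does not involve the sphere at all.

\begin{lemma}[Rainbow Lemma]\label{lem:rainbow}
Let $\cP$ be $m$-neighborly, and let $f$ cut off a proper subset $S$ of the
vertices. If $S$ is partitioned into more than $m$ non-empty classes, then some
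proper face contained in $S$ has vertices in more than $m$ classes.
\end{lemma}

\begin{proof}
Call a linear function $h$ \emph{admissible} if $h\le f$ at every vertex, and the
vertices with $h\ge0$, which then belong to $S$, represent more than $m$ classes.
The function $f$ is admissible. Choose an admissible $h$ that is positive at as few
vertices as possible.

Suppose that $h(w)>0$ for a vertex $w$. Take vertices $a_1,\dots,a_m$ with $h\ge0$
from $m$ distinct classes other than the class of $w$. They form a face, so some
linear function $g$ vanishes at them and is positive at all other vertices. The
function
\[
h-\frac{h(w)}{g(w)}\,g
\]
is at most $h$ at every vertex, agrees with $h$ at $a_1,\dots,a_m$, and vanishes at
$w$. It is thus admissible and positive at fewer vertices, a contradiction.

Hence $h\le0$ on $\cP$. Since $h\le f<0$ at the vertices outside $S$, the face on
which $h$ vanishes is proper and contained in $S$. By admissibility, it has
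vertices in more than $m$ classes.
\end{proof}

\subsection{Even dimensions}

Theorem~\ref{thm:cyclic} is a consequence of the following statement.

\begin{proposition}\label{prop:even}
Let $d=2m\ge4$. If $\cC_d(n)$ has a loosely $(1,d-1)$-scribed realization, then
$n\le(3m-2)\,3^{d-1}$.
\end{proposition}

\begin{proof}
Take the set $S$ given by Lemma~\ref{lem:cap}. As it contains no facet, it is a
proper subset of $\mathbb Z/n\mathbb Z$, and we partition it into its maximal arcs
of consecutive labels. Every proper face lies in a facet, so it is covered by $m$
pairs $\{k,k+1\}$, and each pair intersects at most one arc. By
Lemma~\ref{lem:rainbow}, there are at most $m$ arcs.

Split each arc into pairs $\{k,k+1\}$, with at most one vertex left over. There are
at most $m-1$ pairs in total, since any $m$ of them would form a facet. Therefore
\[
n/3^{d-1}\le|S|\le2(m-1)+m=3m-2.\qedhere
\]
\end{proof}

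\subsection{Polars and pyramids}

The remaining cases now follow formally.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that $(i,j)$ is \emph{obstructed} in dimension $d$ if some $d$-polytope has no
loosely $(i,j)$-scribed realization. By Lemma~\ref{lem:property}\ref{it:mono}, if
$(i',j')$ is obstructed, then so is every $(i,j)$ with $i'\le i\le j\le j'$.

Let $d\ge4$ be even. The pair $(1,d-1)$ is obstructed by
Proposition~\ref{prop:even}, and then $(0,d-2)$ is obstructed by
Lemma~\ref{lem:property}\ref{it:polar}. This covers all pairs with $j-i\le d-2$.

Let $d\ge5$ be odd. Take pyramids over the two examples in dimension $d-1$. By
Lemma~\ref{lem:property}\ref{it:facet}, they show that $(1,d-2)$ and $(0,d-3)$ are
obstructed in dimension $d$. The polar of the second pyramid shows that $(2,d-1)$ is
obstructed. These three pairs cover all pairs with $j-i\le d-3$, according as $i=1$,
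$i=0$ or $i\ge2$.
\end{proof}

\subsection{Neighborly polytopes}

The same two lemmas give an explicit form of \cite[Proposition~6.12]{CP}, from which
Chen and Padrol derive their result on $f$-vectors.

\begin{proposition}\label{prop:neighborly}
Let $2\le k\le d-1$. A $k$-neighborly $d$-polytope with more than $k\,3^{d-1}$
vertices is not $(1,k)$-scribable.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:cap} applies and gives a set $S$ with $|S|>k$.
Lemma~\ref{lem:rainbow}, with singletons as classes, gives a proper face $F$
contained in $S$ with more than $k$ vertices. This face properly contains a chain of
faces with $1,2,\dots,k$ vertices, so $\dim F\ge k$. Then $F$ meets the ball,
contrary to the choice of $S$.
\end{proof}

\section{Hales--Jewett polytopes}\label{sec:HJ}

Cyclic polytopes of odd dimension are $(1,d-1)$-scribable
\cite[Proposition~6.9]{CP}, so Theorem~\ref{thm:all} calls for other examples.
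Dobbins and Lee~\cite{DL} constructed $d$-polytopes, for $d\ge5$, in which every set
containing a prescribed fraction of the vertices contains a facet. They draw a
Hales--Jewett cube in the plane, bend its lines slightly, and apply the Veronese map.
We also need $2$-neighborliness, so we give a version of their construction in full.

The density Hales--Jewett theorem~\cite{FK} implies that, for all $d\ge2$ and
$\delta>0$, there is an $N\ge2$ such that every subset of
$\{1,\dots,d\}^N\subset\RR^N$ with at least $\delta d^N$ elements contains $d$
collinear points.

\begin{proposition}\label{prop:HJ}
For $d\ge5$ and $\delta>0$, there is a $2$-neighborly $d$-polytope in which every
set containing at least the fraction $\delta$ of the vertices contains a facet.
\end{proposition}

\begin{proof}
Project $\{1,\dots,d\}^N$ generically to the plane and translate the image. We get a
set $X$ of points $(x,y)$ with distinct positive abscissae and at most $d$ points on
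any line, in which any $\delta|X|$ or more points include $d$ collinear ones. For
small $\varepsilon>0$, put $Y=y+\varepsilon x^{d-2}$, and let $\cP$ be the pointed
cone generated by the vectors
\[
\varphi(x,y)=(1,x,\dots,x^{d-3},\,Y,\,xY,\,Y^2)\in\RR^{d+1},\qquad(x,y)\in X.
\]

No three of the points $(x,Y)$ are collinear: non-collinear triples of $X$ stay
non-collinear, and collinear ones move onto a strictly convex graph. Since
$d-3\ge2$, every expression $(Y-ax-b)^2$ is a linear function of $\varphi$. Choosing
the line $Y=ax+b$ through two given points, we see that any two generators span an
edge of $\cP$, which contains no other generator.

Now take $d$ points of $X$ on a line $y=ax+b$, and put $t=Y-ax-b$. At these points
$t=\varepsilon x^{d-2}$. So the functions
$1,x,\dots,x^{d-3},t/\varepsilon,xt/\varepsilon$, which are linear in $\varphi$,
restrict to $1,x,\dots,x^{d-1}$, and the $d$ generators are linearly independent. By
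interpolation, there are polynomials $\alpha,\beta$, independent of $\varepsilon$,
with $\deg\alpha\le1$ and $\deg\beta\le d-3$, such that
$x^{2d-4}=\alpha(x)x^{d-2}+\beta(x)$ at the $d$ points. Then
\[
t^2-\varepsilon\,\alpha(x)\,t-\varepsilon^2\beta(x)
\]
is linear in $\varphi$ and vanishes at the $d$ points. At every other point of $X$
it tends to $(y-ax-b)^2>0$ as $\varepsilon\to0$. There are only finitely many lines
to consider. Hence, for small $\varepsilon$, the cone $\cP$ is full-dimensional and
any $d$ collinear points of $X$ give a facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The case $d=4$ is part of Theorem~\ref{thm:main}. For $d\ge5$, apply
Proposition~\ref{prop:HJ} with $\delta=3^{1-d}$. By Lemma~\ref{lem:cap}, the
resulting polytope has no loosely $(1,d-1)$-scribed realization. By
Lemma~\ref{lem:property}, it settles all pairs with $i\ge1$, and its polar settles
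all pairs with $j\le d-2$.
\end{proof}

\section{Open problems}\label{sec:open}

Only one pair is left by Theorem~\ref{thm:all}. The Cap Lemma does not reach it,
since without a condition on the edges the caps may be pairwise disjoint.

\begin{question}[{\cite[Conjecture~8.1]{CP}}]
For $d\ge4$, is there a $d$-polytope that is not $(0,d-1)$-scribable?
\end{question}

The examples of Section~\ref{sec:HJ} are enormous, and we have no reason to think
that the bound of Theorem~\ref{thm:cyclic} is sharp.

\begin{question}
How few vertices can a $d$-polytope have if it is not $(1,d-1)$-scribable? Is this
number bounded by a polynomial in $d$?
\end{question}

\end{document}
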